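# Bounded barriers to coarsening in a two dimensional spin system with competing long range and short range interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the square lattice Ising model with a nearest neighbor antiferromagnetic coupling $J$ and a ferromagnetic interaction $1/r^\alpha$. Simulations at $\alpha=3$ suggested that its barriers to coarsening grow as a power of the domain size over a limited range, and that tuning $\alpha$ might make this growth permanent. We prove that no exponent $\alpha>2$ does so. We first determine all ground states and the exact boundary $J_t(\alpha)$ of the antiferromagnetic region. We then show that, for every $J>J_t$, every finite excitation of the Néel state can be removed by single spin flips over an energy barrier that depends on neither its size nor its shape. Some excitations need a positive barrier, so the model is of class 2 in the scheme of Lai, Mazenko and Valls. With Néel boundary conditions, the relaxation time of an $L\times L$ box is at most $L^Ce^{\Gamma/T}$ for all $L$ up to $e^{c/T}$.

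## I. Introduction

How slowly a quenched magnet orders depends on how its barriers vary with the domain size $l$. Lai, Mazenko and Valls [1] distinguished four cases: no barriers (class 1), barriers independent of $l$ (class 2), barriers linear in $l$ (class 3), and barriers growing as another power of $l$ (class 4). The last two produce logarithmic domain growth. Class 4 is familiar from random magnets [2], and class 3 is found without disorder in three dimensional models with competing couplings [3,4].

Osenda, Tamarit and Cannas (OTC) [5] proposed a two dimensional candidate for class 4 without disorder. Their Hamiltonian is the case $\alpha=3$ of

$$
\mathcal H=J\sum_{\langle i,j\rangle}\sigma_i\sigma_j-\sum_{(i,j)}\frac{\sigma_i\sigma_j}{r_{ij}^{\alpha}},\qquad \alpha>2. \tag{1}
$$

Here $\sigma_i=\pm1$, the first sum is over nearest neighbors of the square lattice, and the second is over all pairs. By comparing trial states they located a ferromagnet–antiferromagnet boundary at $J_t=1.4599$. Quenches at $J=2$ gave $l\simeq l_0+[(T/b)\ln t]^{2.7}$, a class 4 law, until the barrier levelled off near $l\approx8$. Shrinking squares of side up to 9 supported this picture. They asked whether changing the range of the interaction could give a true class 4 system.

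Squares cannot decide this question. Parallel domain walls exert forces of either sign on each other at every distance, and even a very weak force adds up along a long wall. A labyrinth of nested walls might therefore be much harder to remove than any square. Here we bound the barrier for all shapes at once, for every $\alpha>2$ and throughout the antiferromagnetic region.

In Section II we rewrite the energy in terms of domain walls and find the ground states. In Section III we show that barriers exist, prove that they are bounded, and estimate the relaxation time. Section IV compares the results with earlier work and states their limits. The letters $C,c$ denote positive constants that depend only on $\alpha$ and $J$.

## II. Equilibrium phase diagram at zero temperature

Write sites as $i=(x,y)$ and call $\tau_i=(-1)^{x+y}\sigma_i$ the *phase* of $i$. The Néel states are $\tau\equiv\pm1$. For a bond $e=\langle i,j\rangle$ and a plaquette $p$, put

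$$b_e=\tfrac12(\sigma_i+\sigma_j),\qquad q_p=\tfrac12\sum_{i\in p}\sigma_i .$$

A domain wall crosses $e$ exactly when $b_e=\pm1$. We then call $e$ a *wall bond*, and we write $N$ for the number of wall bonds. Define

$$
J_t=\frac14\sum_{x+y\ \rm odd}(x^2+y^2)^{-\alpha/2},\qquad \epsilon=2(J-J_t). \tag{2}
$$

For $\alpha=3$ this is the value found in [5].

Let $k(i)=|i|^{-\alpha}=\int_0^\infty e^{-\lambda|i|^2}d\rho(\lambda)$ for $i\neq0$, where $d\rho\propto\lambda^{\alpha/2-1}d\lambda$, and let $k(0)=0$. With $z=2+2\cos\theta$, Jacobi's triple product [6] gives

$$
\sum_n e^{-\lambda n^2+in\theta}=a_0\prod_{j\ge1}(1+\eta_jz)=\sum_{j\ge0}a_jz^j , \tag{3}
$$

where $a_0>0$ and $\eta_j=e^{-(2j-1)\lambda}/(1-e^{-(2j-1)\lambda})^2$. Every $a_j$ is positive, and powers of $z$ have nonnegative Fourier coefficients. So (3) equals $a_0+z\hat f(\theta)$, with $f(n)>0$ for all $n$. Define the positive kernels

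$$g(n)=2\int a_0f(n)\,d\rho,\qquad M(x,y)=2\int f(x)f(y)\,d\rho .$$

Multiplying two copies of (3) and integrating, we obtain

$$
2[\hat k(\theta_1,\theta_2)-\hat k(\pi,\pi)]=z_1\hat g(\theta_1)+z_2\hat g(\theta_2)+z_1z_2\hat M(\theta_1,\theta_2). \tag{4}
$$

At $\theta_1=\theta_2=0$ this reads $\|g\|+2\|M\|=2J_t$, where $\|\cdot\|$ is the sum of a kernel. In particular both kernels are summable.

The factor $z_1$ is the squared modulus of the symbol of $\sigma_{x,y}+\sigma_{x+1,y}$, and similarly for $z_2$ and $z_1z_2$. Hence the energy relative to the Néel state is exactly

$$
E=\sum_{\rm rows}E_1+\sum_{\rm columns}E_1-Q,\qquad Q=\sum_{p,p'}M(p-p')\,q_pq_{p'} . \tag{5}
$$

Here a row or column with $n$ wall bonds, at positions $y_1<\dots<y_n$ and with signs $b_1,\dots,b_n$, has the energy

$$
E_1=sn-2\sum_{j<l}b_jb_l\,g(y_l-y_j),\qquad s=2J-g(0). \tag{6}
$$

For infinite configurations, (5) gives the energy change under finitely many flips. With $\bar g=2\sum_{n\ge1}g(n)$ we have $s-\bar g=\epsilon+2\|M\|$.

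**Theorem 1.** *On a torus with even sides, and for finite excitations of a Néel state, $E\ge\epsilon N$. On the torus the ground states are the two Néel states if $J>J_t$, the two ferromagnetic states if $J<J_t$, and exactly these four if $J=J_t$.*

*Proof.* On the torus all kernels are periodized, which preserves their sums. The line terms in (5) add up to at least $(s-\bar g)N$. Also $Q\le\|M\|\sum_pq_p^2$. The number $n_p$ of wall bonds on $p$ satisfies $q_p^2\le n_p$, with equality only if $n_p$ is 0 or 4. Since $\sum_pn_p=2N$, we get $E\ge\epsilon N$.

Equality forces either no bond or every bond to be a wall bond. These are the Néel and ferromagnetic states, and they do attain equality. They have respectively the least and the greatest $N$, so the claim follows. ∎

From now on $J>J_t$. We need three facts about the line energy.

First, (6) gives $E_1\ge ns-(n-1)\bar g$ for $n\geq1$. Therefore

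$$
E_1-s\,\mathbf 1_{n\ \rm odd}\ \ge\ 2\lfloor n/2\rfloor\,(\epsilon+2\|M\|). \tag{7}
$$

Second, the ratios $a_j/a_0$ are the elementary symmetric functions of the $\eta_j$, so $ja_0a_j\le a_1a_{j-1}$. Since $\|f\|=\sum_{j\ge1}4^{j-1}a_j$ and $f(0)\ge a_1$, it follows that

$$a_0(\|f\|-f(0))\le2a_1\|f\|\le2\|f\|^2 .$$

Integration gives $\bar g\le2\|M\|$. Deleting one wall bond from (6) thus lowers $E_1$ by at least

$$
s-2\bar g\ge\epsilon . \tag{8}
$$

Third, $g$ decays almost as a pure exponential. Setting $\theta_2=\pi$ in (4) gives, for $n\ge1$,

$$g(n-1)+2g(n)+g(n+1)=2\sum_y(-1)^yk(n,y).$$

The integral representations of the Bessel function $K_{(\alpha-1)/2}$ [6] give

$$\int_{\mathbb R}\frac{e^{i\xi y}\,dy}{(n^2+y^2)^{\alpha/2}}=c_\alpha\int_{|\xi|}^\infty e^{-rn}(r^2-\xi^2)^{\alpha/2-1}dr,\qquad c_\alpha>0 .$$

By Poisson summation, the unique decaying solution of the recurrence is

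$$
g(n)=\int_\pi^\infty e^{-rn}\nu(r)\,dr,\qquad 
\nu(r)=\frac{2c_\alpha}{1+\cosh r}\sum_{\substack{j\ge1\ {\rm odd}\\ \pi j<r}}(r^2-\pi^2j^2)^{\alpha/2-1},
$$

for $n\ge0$. In particular

$$
g(n+1)\le e^{-\pi}g(n)\le g(n)/23 . \tag{9}
$$

Moreover $\nu(\pi+r)\le Cr^{\alpha/2-1}$ for all $r>0$, and a matching lower bound holds for $r\le1$. For real $y\geq 1$, the function $e^{\pi y}g(y)$ is therefore at least $cy^{-\alpha/2}$, and its third derivative is $O(y^{-3-\alpha/2})$. Taylor's formula gives a polynomial $p_n$ of degree at most two such that

$$
g(n-u)=e^{\pi u}\left[p_n(u)+O\!\left(|u|^3n^{-3}g(n)\right)\right],\qquad |u|\le n/2,\ n\ge2. \tag{10}
$$

## III. Non-equilibrium properties

Let $\Lambda$ be either the whole lattice or an $L\times L$ box with $\tau=+1$ frozen outside. Only spins in $\Lambda$ may flip. An *excitation* is a configuration with $\tau=-1$ on a finite nonempty subset of $\Lambda$ and $\tau=+1$ elsewhere.

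### A. Metastable domains

We first check that there are barriers to bound.

**Theorem 2.** *There is $\Gamma_0>0$ such that, for all large $r$, every single flip raises the energy of the octagonal domain $\{|x|,|y|\le2r,\ |x|+|y|\le3r\}$ by at least $\Gamma_0$.*

*Proof.* Within distance $r/10$ of any site, the octagon coincides with the wedge $\{y\le0,\ x+y\le0\}$, up to lattice symmetries and a global spin flip. Since $k$ is summable, it is enough to find a uniform positive bound for the wedge.

Each row and column of the wedge has at most one wall bond. Choose the global sign so that the spins next to the diagonal part of the wall are $+1$. Then $q$ is the indicator of the set $P$ of plaquettes whose centers $(x,y)$ satisfy $x\ge\frac12$ and $x+y\in\{0,1\}$.

Flip a site $i$, which changes $N$ by $\delta N\in\{0,2,4\}$. Let $P_i$ be the four plaquettes at $i$, and put $\varphi(p)=\sum_{p'\in P_i}M(p-p')$. This function is positive, constant on $P_i$, and symmetric under reflection through $i$. Its sum is $4\|M\|$. By (5) and (7),

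$$\delta E\ge(\epsilon+2\|M\|)\,\delta N-\delta Q,\qquad \delta Q=\sum_{P_i}\varphi-2\sigma_i\sum_P\varphi .$$

If $\delta N=0$, then $\sigma_i=1$ and at least two plaquettes of $P_i$ lie in $P$. Another plaquette of $P$ lies within a bounded distance of $i$, so $\delta Q\le-c$.

If $\delta N\ge2$ and $\sigma_i=1$, then $\delta Q\le4\|M\|$.

If $\sigma_i=-1$, then $\delta Q$ is the sum of $\varphi$ over $P_i$, over $P$, and over the reflection of $P$ through $i$. When $\delta N=2$, the site touches the horizontal part of the wall at $x\le-1$, and the three sets are disjoint. When $\delta N=4$, no two opposite plaquettes at $i$ lie in $P$, so no plaquette belongs to all three sets. In both cases $\delta Q\le2\|M\|\,\delta N$.

Thus $\delta E\ge\min(c,2\epsilon)$ for every site. ∎

### B. Barriers for arbitrary domain structures

A *run* is a horizontal interval of sites. Given $\Gamma$, a *descent* is a finite sequence of flips of distinct spins of $\Lambda$ with three properties:

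- the energy never exceeds its initial value by more than $\Gamma$;
- the final energy is lower than the initial one by at least $\epsilon$;
- at every stage the flipped spins form at most $\Gamma$ runs.

**Theorem 3.** *For every $\alpha>2$ and $J>J_t$ there is a finite $\Gamma$, depending only on $\alpha$ and $J$, such that every excitation has a descent. Consequently every excitation can be brought to the Néel state by single flips without its energy ever rising more than $\Gamma$ above the initial value.*

The second statement follows by repeating descents, since $E\ge0$. The rest of this subsection proves the first.

Call a wall bond a *tread* if the wall crosses it horizontally, and a *riser* if the wall crosses it vertically. Treads lie in columns, at half-integer heights. Distances between treads are always measured within a column. Since $q_p$ is the sum of $b$ over the two horizontal bonds of $p$, we can write

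$$E=\sum_{\rm columns}E_1+V,$$

where $V$ is a quadratic form in the riser variables with a summable kernel.

We choose a large integer $w$, then $R\ge6w$ large in terms of $w$, and then $\Gamma$ large in terms of $R$. The constants $C,c$ do not depend on these choices, while $C_w$ may depend on $w$. Suppose that some excitation has no descent. We will derive a contradiction.

**1. Sweeps and flat walls.** Let $S$ be a set of sites of a single phase, made of $n$ runs. To *sweep* $S$ is to flip it column by column from left to right. Let $\Delta_x$ be the change in $E_1$ of column $x$ once that column is completed. It depends on that column alone.

At any stage the flipped set has at most $n$ runs, so at most $2n$ riser variables have changed. The unfinished column contains at most $n$ flipped spins. Hence, at every stage,

$$
\delta E\le\sum_{x\ \rm completed}\Delta_x+C_0n . \tag{11}
$$

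It follows that every rectangle in $\Lambda$ of a single phase, with $n\le R$ rows and with columns in an interval $I$, satisfies

$$
\sum_{x\in I}\Delta_x\ge-(C_0+\epsilon)\,n . \tag{12}
$$

Otherwise, discard the initial columns up to the point where the partial sums of $\Delta_x$ are largest. The remaining rectangle has nonpositive partial sums and still violates (12). By (11) its sweep is a descent.

A *flat wall* over $I$ is a set of treads at a common height $y$, one in each column of $I$, with the same phase below each of them. Shifting it by $u$, without meeting another tread, multiplies its signs $b$ by $(-1)^u$. The column energies change by

$$
\Delta_x(u)=(-1)^u\phi_x(u)-\phi_x(0),\qquad \phi_x(u)=-2b\sum_lb_l\,g(|y+u-y_l|), \tag{13}
$$

where $l$ runs over the other treads of column $x$.

Consider two flat walls over $I$, at distance $n$ and with no tread between them. The slab between them lies in $\Lambda$, because each tread has an end in $\Lambda$. We have two bounds.

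(a) *If $n\le R$, then $|I|\le C_1n$.* Flipping the slab deletes two treads from each column, so $\Delta_x\le-2\epsilon$ by (8). Now apply (12).

(b) *If $n\ge3$ and one of the walls has no tread closer than $n$ on its other side, then $|I|\le C_1/g(n)$.* Shift that wall toward the other by the $u\in\{1,2\}$ that makes $n+u$ odd. The signs of the two walls have product $(-1)^{n+1}$, so the nearest tread contributes $-2g(n-u)$ to (13). By (9), the treads behind it contribute at most $g(n-u)/11$, and all remaining terms at most $5g(n)$. Thus $\Delta_x(u)\le-g(n)$, and (12) applies.

**2. Trays.** A *tray* is a rectangle $I\times(h-w,h]$ of a single phase, called its floor, together with the sites above it. Its length is $|I|$, and its first $j$ rows are $I\times(h,h+j]$. We count only risers with both ends in $I$. Trays may also be upside down; all arguments are symmetric under this reflection.

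A tray is *crowded* if its first $4w$ rows contain more than $w^2$ risers.

A tray is a *protrusion* if its first row contains a site of the phase opposite to the floor, while its $w$ leftmost and $w$ rightmost columns have the floor phase throughout the first $6w$ rows.

Every excitation has a protrusion: take a wide floor just below its lowest row. Let $\ell$ be the least length of a tray that is crowded or is a protrusion. We claim that

$$
\text{a tray of length at most $\ell$ has at most $Cw^4$ risers in its first $6w$ rows.} \tag{14}
$$

Removing one column shows that any such tray has at most $w^2+4w$ risers in its first $4w$ rows. Cut $I$ at these risers. Within each resulting segment, all columns agree up to height $h+4w$.

A segment of length at most $4C_1w$ has at most $Cw^2$ risers in the next $2w$ rows. A longer segment has at most one flat wall between heights $h$ and $h+4w$, by (a). One of the bands $(h+2w,h+3w]$ and $(h+3w,h+4w]$ is then the floor of a new tray, whose first $4w$ rows cover $(h+4w,h+6w]$. So this segment has at most $w^2+4w$ risers there. Each cut adds at most $2w$ more. Summing proves (14).

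**3. The first wall above a floor.** Take a tray of length less than $\ell$. Let $d(x)\in\{1,2,\dots,\infty\}$ be the height, above the floor, of the first site of opposite phase in column $x$. A *jump* of a function on $I$ is a pair of adjacent columns where its values differ. We claim that

$$
\min(d,n)\ \text{has at most $Cw^5n$ jumps, for every $n\ge w$.} \tag{15}
$$

Divide $I$ into blocks of $w$ columns. The leftover columns account for at most $w$ jumps. Let $D_j$ be the minimum of $d$ on block $j$.

There are no indices $i<j<l$ with $D_j<\infty$ and $D_i,D_l\ge D_j+6w$. If there were, choose $j$ to minimize $D$ between $i$ and $l$. Blocks $i$ to $l$, with the top of the floor raised to $h+D_j-1$, would form a protrusion shorter than $\ell$.

Fix a block where $D$ is largest. For $j$ up to that block, let $\bar D_j=\max_{i\le j}D_i$. By the previous paragraph, $\bar D_j-6w<D_j\le\bar D_j$, where $\bar D_j=\infty$ means $D_j=\infty$. The blocks with a given value $\bar D$ form an interval. On the intervals with $\bar D\ge n+6w$, the function $\min(d,n)$ equals $n$. There are at most $n+6w$ other intervals.

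Each of these carries a tray whose floor has its top at height $h+\max(\bar D-6w,0)$. A jump of $d$ whose smaller value is at most $\bar D$ produces a riser in the first $6w$ rows of this tray. By (14) there are at most $Cw^4$ such jumps.

Any other jump starts in a block where $d$ takes values both above $\bar D$ and at most $\bar D$. That block contains a jump of the first kind. So there are at most $Cw^5$ jumps in each interval. The blocks to the right of the maximum are treated in the same way, and (15) follows.

**4. Short shifts of a flat wall are almost free.** Consider a flat wall over $I$ with $|I|<\ell$, and a shift by $u_0$ with $|u_0|\le5w$. Suppose that all other treads in these columns are at distance at least $w$ from the range of heights swept. We claim that

$$
\Big|\sum_{x\in I}\Delta_x(u_0)\Big|\le w^{-5}. \tag{16}
$$

Let $d^\pm(x)$ be the distances from the wall to the nearest treads above and below. The $w$ rows on either side of the wall are floors of trays. By (15), the functions $\min(d^\pm,n+1)$ have at most $Cw^5n$ jumps.

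The columns with $\min(d^+,d^-)=n$ therefore split into at most $Cw^5n$ intervals to which (b) applies. If $n\le R$, then (a) applies as well. The number $N_n$ of these columns satisfies

$$
N_n\le Cw^5n/g(n),\qquad\text{and}\qquad N_n\le Cw^5n^2\ \text{ if } n\le R. \tag{17}
$$

The columns with $n\le R$ contribute to (16) at most

$$Cw^5\sum_{n\ge w}n^2g(\max(w,n-5w))\le Cw^8e^{-\pi w},$$

which is less than $\frac12w^{-5}$ for large $w$.

The other columns form at most $C_wR$ intervals. Let $\Phi(u)$ be the sum of $\phi_x(u)$ over them, and let $v=\lceil\ln R\rceil\ge5w$. Apply (10) separately to the treads above and below the wall. For $|u|\le v$ this gives

$$
\Phi(u)=e^{\pi u}[P_+(u)+r_+(u)]+e^{-\pi u}[P_-(u)+r_-(u)], \tag{18}
$$

where $P_\pm$ are polynomials of degree at most two. By (9) and (17),

$$|r_\pm|\le Cv^3\sum_{n>R}N_n\,n^{-3}g(n)\le\delta,\qquad \delta=C_wv^3/R .$$

Let $Z$ be the largest modulus of a coefficient of $P_+$ or $P_-$. Suppose $Z>0$ and, by symmetry, that this coefficient belongs to $P_+$. Some tread then lies more than $R$ above the wall, so upward shifts by at most $v$ stay inside $\Lambda$. Applying (12) on each interval gives

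$$(-1)^u\Phi(u)-\Phi(0)\ge-C_wRv,\qquad 1\le u\le v .$$

The third difference of $P_+$ vanishes. So the four numbers $(-1)^uP_+(u)$, $v-3\le u\le v$, have zero sum with the positive weights $1,3,3,1$. By interpolation, the largest of their moduli is at least $cZ/v^2$. Hence one of them is at most $-cZ/v^2$, with a smaller $c$. For this $u$, (18) gives

$$-C_wRv\le e^{\pi u}\left(-cZ/v^2+\delta\right)+C(Z+\delta).$$

For large $R$ we conclude that $Z\le C_wv^2(\delta+Rv\,e^{-\pi v})$.

Since $e^{-\pi v}\le R^{-\pi}$, both $Z$ and $\delta$ tend to zero as $R\to\infty$, uniformly in the wall. By (18), $|\Phi(u)|\le C_w(Z+\delta)$ for $|u|\le5w$. Taking $R$ large proves (16).

**5. Emptying the shortest tray.** Take a tray of length $\ell$ that is crowded or is a protrusion. In this step $o(1)$ refers to $w\to\infty$ and is uniform in everything else.

Cut $I$ at all risers in the first $6w$ rows. By (14) there are at most $Cw^4$ segments. There is at least one riser, so every segment is shorter than $\ell$. Call a segment *long* if its length exceeds $6C_1w$. By (a), a long segment has at most one flat wall in these rows. The other segments contain at most $Cw^5$ columns in all.

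Going up a column from the floor, call the second, fourth, … treads *returning*. Let $W(j)$ be the number of risers in the first $j$ rows plus the number of returning treads at heights at most $h+j+\frac12$. Then $1\le W(4w)\le W(5w)\le Cw^6$.

Put $m=\lfloor\sqrt w\rfloor$. The range $[4w,5w]$ contains $\lfloor w/2m\rfloor$ consecutive intervals of length $2m$, and $\ln W$ increases by only $O(\ln w)$ over all of them. The midpoint $j_*$ of one of them therefore satisfies

$$
W(j_*+m)-W(j_*-m)=o(1)\,W_*,\qquad W_*=W(j_*). \tag{19}
$$

Sweep the set $S$ of all sites in the first $j_*$ rows whose phase is opposite to the floor. It consists of at most $Cw^4$ runs. We assume for the moment that $S\subset\Lambda$.

*The gain.* Let column $x$ have $n_x$ treads at heights from $h+\frac12$ up to the *cut* $h+j_*+\frac12$. Of these, $\lfloor n_x/2\rfloor$ are returning. Let $E_{1,x}$ be their energy (6), with all other treads ignored. The sweep replaces them by one tread at the cut if $n_x$ is odd, and by none otherwise. Thus

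$$\Delta_x=-\left(E_{1,x}-s\mathbf 1_{n_x\ \rm odd}\right)+X_x,$$

where $X_x$ is the change in their interaction with the remaining treads.

Let $b^{\rm in}$ be the riser variables in the first $j_*$ rows, extended by zero, and let $N^{\rm in}$ be the number of these risers. Let $N_2$ be the number of plaquettes containing two of them with equal signs. Computing $q_p$ from $b^{\rm in}$, we have $\sum_pq_p^2\le2N^{\rm in}+2N_2$. Therefore

$$V(b^{\rm in})\ge(s-\bar g)N^{\rm in}-\|M\|(2N^{\rm in}+2N_2)=\epsilon N^{\rm in}-2\|M\|N_2 .$$

A plaquette counted by $N_2$ has four equal spins. It contains two treads of opposite orientation, and one of them is returning. Each tread lies on two plaquettes, so $N_2\le2\sum_x\lfloor n_x/2\rfloor$. Together with (7), this gives

$$
V(b^{\rm in})+\sum_x\left(E_{1,x}-s\mathbf 1_{n_x\ \rm odd}\right)\ge\epsilon W_* . \tag{20}
$$

*The errors from treads.* In a long segment, either nothing changes or one flat wall is shifted to the cut. All other treads are at distance at least $w$ from the range swept. By (16), the long segments contribute $O(w^4\cdot w^{-5})=o(1)$ to $\sum_xX_x$.

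In any other column $|X_x|\le C$. We claim that $|X_x|\le Cg(m)$ unless the column has a returning tread at distance less than $m$ from the cut. Treads below the floor are at distance at least $w$. If $n_x$ is odd, the first tread above the cut is returning. If $n_x$ is even and positive, the highest of the $n_x$ treads is returning and no new tread appears. If $n_x=0$, nothing changes. This proves the claim.

By (19), these columns contribute at most $o(1)W_*+Cw^5g(m)$.

*The errors from risers.* The change in $V$ is $-V(b^{\rm in})$ plus two corrections. One comes from the at most $2j_*$ bonds that cross the sides of the tray. The other is the interaction of $b^{\rm in}$ with the risers outside.

A riser at distance at least $m$ from the cut and from both sides is at distance at least $m$ from all outside risers. Its interaction with them is $o(1)$, because the kernel of $V$ is summable. By (19), only $o(1)W_*$ risers are nearer to the cut. At most $Cwm$ risers are nearer to the sides. For a protrusion there are none near the sides, and the bonds across the sides do not change.

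Collecting the terms, the sweep changes the energy by

$$
\delta E\le-(\epsilon-o(1))W_*+o(1)+Cw^{3/2}\chi , \tag{21}
$$

where $\chi=0$ for a protrusion and $\chi=1$ otherwise. A protrusion has $W_*\ge2$, and a crowded tray has $W_*>w^2$. In both cases $\delta E\le-\epsilon$ for large $w$.

During the sweep $\Delta_x\le X_x$, and (16) applies also to initial parts of long segments. Every partial sum of the $\Delta_x$ is therefore at most $Cw^5$. By (11) the sweep is a descent for large $\Gamma$.

It remains to remove the assumption $S\subset\Lambda$. It can fail only if the floor has phase $-1$ and the edge of the box lies within $5w$ rows of it. Such a tray is not a protrusion, so it is crowded. In that case we put the cut at the edge of the box. Then $W_*>w^2$ still holds. There are no wall bonds above the cut, so the errors that required (19) are absent, and (21) holds as before.

We have found a descent in every case. This contradiction proves Theorem 3. ∎

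Finiteness of the excitation was used only to find one protrusion. On the infinite lattice, the proof therefore gives a descent from *any* configuration that contains a protrusion.

### C. Relaxation times

Consider Metropolis dynamics in the box, where each spin flips at rate $\min(1,e^{-\delta E/T})$. Let $\mu$ be the Gibbs measure and $t_{\rm rel}$ the inverse spectral gap.

**Theorem 4.** *For every $\alpha>2$ and $J>J_t$ there are $L_0,c,C$ such that, whenever $L\ge L_0$ and $T\ln L\le c$,*

$$
\tfrac12L^{-2}e^{\Gamma_0/T}\le t_{\rm rel}\le L^Ce^{\Gamma/T}. \tag{22}
$$

*Proof.* We have $t_{\rm rel}=\sup_F{\rm Var}_\mu F/\mathcal D(F)$, with

$$\mathcal D(F)=\sum_{\{\xi,\xi'\}}\min(\mu(\xi),\mu(\xi'))\,[F(\xi)-F(\xi')]^2,$$

where the sum is over pairs of configurations differing by one flip. The indicator of an octagon from Theorem 2 gives the lower bound, since that configuration has probability at most $\frac12$.

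For the upper bound we use the path method [7,8]. Join each configuration $\sigma$ to the Néel state by successive descents. There are at most $E(\sigma)/\epsilon\le CL^2$ descents, so the path has at most $CL^4$ steps.

Suppose that the step $\xi\to\xi'$ occurs in the $n$th descent. Then

$$\mu(\sigma)\le e^{[\Gamma-(n-1)\epsilon]/T}\min(\mu(\xi),\mu(\xi')).$$

Moreover $\sigma$ is recovered from $\xi$ by flipping $n$ sets, each made of at most $\Gamma$ runs. There are at most $K=L^{4\Gamma}$ such sets, so at most $K^n$ configurations $\sigma$ are possible.

Bound the variance by $\sum_\sigma\mu(\sigma)[F(\sigma)-F(\text{Néel})]^2$ and apply the Cauchy–Schwarz inequality along each path. This gives

$$t_{\rm rel}\le CL^4e^{\Gamma/T}\sum_{n\ge1}K^ne^{-(n-1)\epsilon/T}.$$

If $T\ln L\le\epsilon/(4\Gamma+1)$, then $Ke^{-\epsilon/T}\le\frac12$ and the sum is at most $2K$. ∎

The mixing time from an arbitrary initial state exceeds $t_{\rm rel}$ by a factor of order at most $\ln(1/\min\mu)\le CL^2(1+1/T)$. Hence there is a constant $\Gamma'$ such that, at low temperature, a box of side $\lfloor e^{c/T}\rfloor$ equilibrates from any initial state by the time $t=e^{\Gamma'/T}$. This side is a fixed power of $t$. A growth law $l\simeq l_0+[(T/b)\ln t]^a$ would give a bounded length at the same time.

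## IV. Discussion

We have determined the ground states of (1) and shown that, throughout its antiferromagnetic region, the energy barriers to coarsening are positive and bounded. For every $\alpha>2$ the model is of class 2. This includes the simulated case $\alpha=3$, $J=2$.

First, the result settles the question raised in [5]. The saturation that OTC observed for small squares extends to a bound for domains of every size and shape. The class 4 law that they fitted can only be a crossover, and no summable exponent makes it permanent. The reason is visible in (10) and (13). The interaction between flat walls changes sign at each lattice step, and its size changes by a factor of about $e^\pi$ or more. A wall bound strongly enough to be pinned can then lower its energy by a short shift of the right parity.

Second, the closest earlier barrier estimates concern special shapes or ferromagnetic couplings. Shore, Holzer and Sethna [3] introduced the test of shrinking squares and cubes for a short range frustrated model. They found size independent barriers in two dimensions and linear ones in three. For long range ferromagnets, nucleation barriers are known rigorously in one dimension [9], and shrinking domains have been studied in two [10]; see also the review [11]. We know of no earlier bound covering all excitations of a long range model with competing interactions.

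The equilibrium part has closer precedents. Endo, Wang, Zhang and Zhang [12] treat two competing power laws in the $\ell^1$ distance. They obtain a threshold given by sums over odd sites, analogous to (2), and prove ferromagnetic order at low temperature below it. Their work does not concern the antiferromagnetic side or the dynamics. The splitting into line and corner energies in (5), and the Laplace representation of the line kernel, follow ideas of Giuliani, Lebowitz and Lieb [13,14] for the model with the opposite signs. The choice of the cut in (19) is the usual slicing argument of the calculus of variations.

Three limits should be noted. The constant $\Gamma$ is not optimized, and it is not an estimate of the measured barrier $0.44$ of [5]. Theorem 3 concerns energy barriers, and its dynamical consequence (22) requires $T\ln L\le c$, so the growth law at fixed $T$ as $L\to\infty$ remains open. Finally, stripes that wind around a periodic system need not contain a protrusion. They make up the late "ordered regime" of [5], and their lifetime is not covered here.

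## References

1. Z. W. Lai, G. F. Mazenko and O. T. Valls, Phys. Rev. B **37**, 9481 (1988).
2. D. A. Huse and C. L. Henley, Phys. Rev. Lett. **54**, 2708 (1985).
3. J. D. Shore, M. Holzer and J. P. Sethna, Phys. Rev. B **46**, 11376 (1992).
4. A. Lipowski, D. Johnston and D. Espriu, arXiv:cond-mat/0004466.
5. O. Osenda, F. A. Tamarit and S. A. Cannas, arXiv:0811.3246.
6. *NIST Digital Library of Mathematical Functions*, §§10.32 and 20.5.
7. R. Holley and D. Stroock, Commun. Math. Phys. **115**, 553 (1988).
8. P. Diaconis and D. Stroock, Ann. Appl. Probab. **1**, 36 (1991).
9. A. C. D. van Enter, B. Kimura, W. Ruszel and C. Spitoni, arXiv:1809.02243.
10. R. Agrawal, F. Corberi, E. Lippiello, P. Politi and S. Puri, arXiv:2011.05030.
11. V. Jacquier, arXiv:2501.06163.
12. E. O. Endo, H. Wang, Lai Zhang and Lenan Zhang, arXiv:2612.03294.
13. A. Giuliani, J. L. Lebowitz and E. H. Lieb, arXiv:cond-mat/0604668.
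14. A. Giuliani, J. L. Lebowitz and E. H. Lieb, arXiv:1106.0922.
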